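\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tb}{\overline{\mathfrak{t}}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tp}{\overline{\mathfrak{t}}^{\perp}}

\title[Blowing up Poincar\'e type metrics: a short proof]{A short proof of the blow-up theorem for extremal Poincar\'e type metrics}
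\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sektnan's existence theorem for extremal Poincar\'e type metrics on blow-ups. The linear theory at the divisor rests on the Riesz representation theorem and one inequality on the divisor. The gluing is a single contraction argument, the same for surfaces as in higher dimensions. The genericity hypothesis on the points is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Extremal K\"ahler metrics can rarely be written down, and blowing up is one of the few general ways of producing them. On compact manifolds this construction is due to Arezzo--Pacard \cite{AP06,AP09} and Arezzo--Pacard--Singer \cite{APS}, and it was refined by Sz\'ekelyhidi \cite{Sz12}.

When a compact manifold has no extremal metric, it is expected to break into pieces carrying complete ones \cite{Don}. The best understood complete metrics of this kind are those of Poincar\'e type, which have a cusp along a divisor. Sektnan \cite{Sek} extended the blow-up theorem to them. His result needs one further hypothesis, on the restriction of the extremal vector field to the divisor, which also appears in the existence conjecture of \cite{AAS}.

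The proof in \cite{Sek} develops Fredholm theory for all non-indicial weights, determines a cokernel through an index formula, corrects an approximate solution twice, and matches the Cauchy data of two families of solutions. The changes needed for surfaces are referred to \cite{APS}. Feng \cite{Feng}, who treats a related gluing problem, reports that Xu and Zheng pointed out a gap in the index argument. The present article gives a proof which avoids all of these steps and uses no result from \cite{Sek}.

\subsection{Statement of results}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, let $D\subset X$ be a smooth divisor, and put $M=X\setminus D$. Let $G$ be the identity component of the automorphism group of the pair $(X,D)$. Let $\omega$ be an extremal Poincar\'e type metric of class $\Omega$ on $M$, invariant under a maximal compact subgroup $K\subset G$. Fix a torus $T\subset K$ whose Lie algebra $\ft$ contains the extremal vector field $\fX=J\nabla S(\omega)$, and let $\fh$ be the centraliser of $\ft$ in the Lie algebra $\fk$ of $K$.

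Let $\mu:M\to\fk$ be the moment map of mean zero, where $\fk^*$ is identified with $\fk$ by the $L^2$-product of Hamiltonians of mean zero. (If the action of $K$ is not Hamiltonian, $\fk$ and $\fh$ stand for their ideals of Hamiltonian fields.) Let $\fX_D$ be the extremal vector field of $\Omega|_D$ relative to a maximal torus of automorphisms of $D$ containing the image of $T$.

Given distinct fixed points $p_1,\dots,p_k\in M$ of $T$ and numbers $a_i>0$, let $\pi:\Bl_pX\to X$ be the blow-up at these points, with exceptional divisors $E_i$, and set
\[
\Omega_\eps=\pi^*\Omega-\eps^2\sum_i a_i[E_i].
\]
The torus $T$ lifts to $\Bl_pX$. We write $\fX_\eps\in\ft$ for the extremal vector field of the Poincar\'e type class $\Omega_\eps$ relative to $T$; the definition is recalled after Lemma \ref{futaki}.

\begin{thm}\label{main}
Assume that
\begin{equation}\label{balance}
\sum_i a_i^{n-1}\mu(p_i)\in\ft,
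\end{equation}
and that $\ft$ contains every element of $\fh$ which vanishes at all the $p_i$. Then there is $\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and
\begin{equation}\label{vfcond}
\fX_\eps|_D=\fX_D,
\end{equation}
then $\Bl_pX\setminus D$ carries an extremal Poincar\'e type metric of class $\Omega_\eps$.
\end{thm}

This contains the main theorem of \cite{Sek}. There too the $p_i$ are fixed by $T$, since $T$ is lifted in order to define $\fX_\eps$, and it is assumed in addition that $\ft$ and the $\mu(p_i)$ span $\fh$. We allow $D$ to be disconnected. If $n=1$, then $\Omega_\eps$ is a multiple of $\Omega$ and it suffices to rescale $\omega$, so we take $n\geq2$.

\subsection{Strategy of the proof}

Four choices shorten the argument.
\begin{itemize}
\item We add a decaying positive potential $W$ to the Lichnerowicz operator $L$. The equation $(L+W)u=f$ is solved by the Riesz theorem, and the asymptotics of $u$ are read off on the cylinder $\R\times D$. As $W$ is a compact operator, $L$ has index zero, and no index formula is needed.
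\item We use \eqref{vfcond} at the start. It allows an ansatz in which the extremal equation holds identically in the limit at $D$, so that no obstruction arises from the divisor.
\item We cut off the Burns--Simanca potential at a fixed radius, and near the points we weight $du$ rather than $u$. With the weight $\beta=\frac92-2n$, this first approximation is already good enough for every $n\geq2$.
\item We compute the remaining finite dimensional obstruction after solving the equation, as the flux of a limit. No Green's function has to be constructed.
\end{itemize}

Several ideas are borrowed. Solving on the whole blow-up modulo an obstruction, and then moving the points by a degree argument, is Sz\'ekelyhidi's method \cite{Sz12}; it is how he removed the genericity hypothesis in the compact case. Proving the uniform linear estimate by rescaling and contradiction follows \cite{BR} and \cite[Ch.~8]{Szbook}. The model operator on $\R\times D$, the absence of indicial roots in $(0,1)$ and the role of the automorphisms of $D$ are due to Auvray \cite{Auv}, and the contour shift in Lemma \ref{cylinder} is classical \cite{AN}. Enlarging the space of potentials by functions coming from $D$ is already done in \cite{Sek}.

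Apart from textbook material, we use three results, none of which concerns gluing: Auvray's asymptotics for the given metric $\omega$ (Theorem \ref{auvray}), the existence of the Burns--Simanca metric, and Calabi's theorem on isometries of compact extremal manifolds. The first two are also the starting point of \cite{Sek}. The third serves only to identify $\fX_D$.

\subsection{Organisation of the article}

Section \ref{background} fixes notation and describes the geometry near $D$. Section \ref{fredholm} contains the linear theory at the divisor. In Section \ref{blowup} we define the approximate solution and invert the linearised operator uniformly in $\eps$. Theorem \ref{main} is proved in Section \ref{nonlinear}, and Section \ref{examples} checks its hypotheses in two cases.

\section{Background on Poincar\'e type metrics}\label{background}

We write $d^cu=-du\circ J$ and $\Delta=\dv\nabla$, and $S$ is the Riemannian scalar curvature. Integrals are taken against the Riemannian volume unless a measure is shown. Let $\cD u$ be the $J$-anti-invariant part of the Hessian of $u$. Then
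\begin{equation}\label{lich}
2\dv\cD u=d\Delta u+2\Ric(\nabla u),\qquad
Lu:=2\cD^*\cD u=\Delta^2u+2\dv\Ric(\nabla u).
\end{equation}
A real function $h$ with $\cD h=0$ is a \emph{Killing potential}; equivalently, $\xi_h=J\nabla h$ is a holomorphic Killing field. If $\phi$ is $\xi_h$-invariant, then
\[
h_\phi=h+d^c\phi(\xi_h)=h+\langle dh,d\phi\rangle
\]
is a potential for the same field with respect to $\omega+dd^c\phi$. For any K\"ahler metric, the variation formula for the scalar curvature (see \cite{LS}) gives
\begin{equation}\label{variation}
\frac{d}{d\tau}\Big|_{\tau=0}\big(S(\omega+\tau dd^c\phi)-h_{\tau\phi}\big)=-L\phi+\langle d(S(\omega)-h),d\phi\rangle .
\end{equation}

\subsection{Definition and asymptotics}

Let $\sigma$ be a section defining $D$. Choose a Hermitian norm such that $|\sigma|$ is $T$-invariant and $|\sigma|^2<e^{-1}$, and put $t=\log(-\log|\sigma|^2)$. A K\"ahler metric on $M$ is of \emph{Poincar\'e type} if, in charts $(z_1,y)$ with $D=\{z_1=0\}$, it is uniformly equivalent to
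\[
\frac{|dz_1|^2}{|z_1|^2\log^2|z_1|}+|dy|^2
\]
and has bounded derivatives of all orders for this model. It has \emph{class} $\Omega$ if it equals $\omega_0+dd^c\varphi$, where $\omega_0\in\Omega$ is a K\"ahler form on $X$, $\varphi=O(t)$, and $d\varphi$ is bounded to all orders \cite{AuvSpace,Auv}. Such a metric is complete, with finite volume and bounded curvature. The level sets of $t$ have area $O(e^{-t})$, so quantities growing polynomially in $t$ may be integrated by parts without boundary terms at $D$.

We use the quasi-coordinates of \cite{CY,Kob} in the following form. Cover $D$ by finitely many charts $(z_1,y)$ as above, with $y$ in a coordinate ball $V\subset D$. For large $s$ define the local biholomorphisms
\[
\Psi_s:B\times V\to M,\qquad \Psi_s(\zeta,y)=\big(\exp(-e^s\zeta/2),\,y\big),\qquad B=\{|\zeta-1|<\tfrac12\}.
\]
Let $\omega_{\mathbb H}=-dd^c\log\re\zeta$, the metric of curvature $-1$. Error terms on $B\times V$ are meant in every $C^j$-norm as $s\to\infty$, unless a norm is specified. In these coordinates, the first main theorem of \cite{Auv} reads as follows.

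\begin{thm}[Auvray]\label{auvray}
If $\omega$ is an extremal Poincar\'e type metric of class $\Omega$ and $D$ is smooth, there are a K\"ahler metric $\omega_D\in\Omega|_D$, a locally constant function $b>0$ on $D$, and $\kappa\in(0,1)$ such that
\begin{equation}\label{asymp}
\Psi_s^*\omega=b\,\omega_{\mathbb H}+\omega_D+O(e^{-\kappa s}).
\end{equation}
\end{thm}

Let $f$ be a smooth function on $X$, and $\xi$ a holomorphic vector field on $X$ tangent to $D$. Since $z_1\partial_{z_1}=-2e^{-s}\partial_\zeta$, we have
\begin{equation}\label{pullbacks}
\begin{gathered}
\Psi_s^*f=f|_D+O(e^{-s}),\qquad \Psi_s^*\xi=\xi|_D+O(e^{-s}),\\
\Psi_s^*t=s+\log\re\zeta+O(e^{-s}).
\end{gathered}
\end{equation}
The map $\Psi_s$ has period $4\pi e^{-s}$ in $\im\zeta$. A change of chart multiplies $z_1$ by a unit and moves $y\in D$ by $O(|z_1|)$. Hence, for any two of our charts, possibly equal,
\begin{equation}\label{collapse}
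\operatorname{dist}\big(\Psi_s(\zeta,y),\Psi'_s(\re\zeta,y)\big)=O(e^{-s}).
\end{equation}

\subsection{Function spaces}

Throughout, $\alpha=\frac12$. The norm of $C^{j,\alpha}_\eta$ is the supremum of $e^{-\eta s}\|\Psi_s^*u\|_{C^{j,\alpha}(B\times V)}$ over $s$ and the charts, plus the $C^{j,\alpha}$-norm on a large compact set. Shrinking $B$ and $V$ slightly gives an equivalent norm. Put $W=e^{-t/2}$. The interior Schauder estimates on $B\times V$ are uniform in $s$, so for $u\in C^{4,\alpha}_{\rm loc}$,
\begin{equation}\label{schauder}
(L+W)u\in C^{0,\alpha}_\eta\ \text{ and }\ \|\Psi_s^*u\|_{L^2}=O(e^{\eta s})\quad\Longrightarrow\quad u\in C^{4,\alpha}_\eta .
\end{equation}

For $v\in C^\infty(D)$, let $\tilde v\in C^\infty(X)$ be its pull-back to a small $T$-invariant tubular neighbourhood, multiplied by a fixed invariant cut-off function equal to $1$ near $D$. Let $L_D$ and $\Delta_D$ be the operators of $\omega_D$, and let $N$ be the space of real $T$-invariant functions in $\ker L_D$. It is finite dimensional and consists of Killing potentials. For a number $\delta>0$ to be fixed in Theorem \ref{iso}, we set
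\[
\cE=\{w+\tilde v:\ w\in (C^{4,\alpha}_{-\delta})^T,\ v\in N\},\qquad \cF=(C^{0,\alpha}_{-\delta})^T,
\]
where the superscript denotes invariant functions. The norm on $\cE$ is $\|w\|+|v|$.

\subsection{Basic properties}

Let $\hb$ be the space of $T$-invariant Killing potentials of $(M,\omega)$, and let $\tb=\{h\in\hb:\xi_h\in\ft\}$. Both contain the constants. We write $\ell=S(\omega)\in\tb$.

\begin{lem}\label{basic}
Let $h\in\hb$.
\begin{enumerate}
\item The field $\xi_h$ extends to $X$ and lies in $\fh$. In particular $\dim\hb<\infty$.
\item $\Psi_s^*h=h_D+O(e^{-\kappa s})$, where $h_D$ is a potential for $\xi_h|_D$ with respect to $\omega_D$.
\item $\ell_D=S(\omega_D)-2/b$, and $\fX_D=\fX|_D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I$ be the identity component of the group of holomorphic isometries of $M$. It is compact, since an unbounded orbit would give infinitely many disjoint balls of equal volume. A Killing field is a Jacobi field along geodesics, so it grows at most exponentially in the distance, that is, like a power of $|\log|\sigma||$. By Riemann's extension theorem, the fields generating $I$ therefore extend holomorphically to $X$. Their normal components are $O(|z_1||\log|z_1||^C)$, so they are tangent to $D$. Thus $I$ is a compact subgroup of $G$ containing $K$, and $I=K$.

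(2) By \eqref{asymp} and \eqref{pullbacks}, $\Psi_s^*dh=-\iota_{\xi_h|_D}\omega_D+O(e^{-\kappa s})$. As $\Psi_{s+r}(1,y)=\Psi_s(e^r,y)$, the function $h(\Psi_s(1,y))$ has $s$-derivative $O(e^{-\kappa s})$. Its limit $h_D(y)$ is independent of the chart by \eqref{collapse}, and the claim follows.

(3) The first formula follows from \eqref{asymp}. By (2), $\omega_D$ is then $T$-invariant and extremal, with extremal field $\fX|_D$. By Calabi's theorem \cite{Cal}, its connected isometry group is a maximal compact subgroup of $\operatorname{Aut}_0(D)$. So it contains a maximal torus $T'$ of $\operatorname{Aut}_0(D)$ containing the image of $T$, and the extremal field relative to $T'$ is $\fX|_D$. Any other such torus is conjugate to $T'$ in the connected centraliser of the image of $T$, and this conjugation fixes $\fX|_D$.
\end{proof}

Let $\tp$ be the $L^2$-orthogonal complement of $\tb$ in $\hb$. For $f\in\tp$ we have $f=\langle\mu,\xi_f\rangle$, with $\xi_f\in\fh$ orthogonal to $\ft$. The hypotheses of Theorem \ref{main} on the points therefore give
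\begin{equation}\label{points}
\sum_ia_i^{n-1}f(p_i)=0,\qquad \sum_ia_i^{n-1}|\nabla f|^2(p_i)>0\qquad\text{for all } f\in\tp\setminus\{0\}.
\end{equation}

The next lemma is the invariance of Futaki and Mabuchi \cite{FM}; compare \cite{AuvFut,Sek}.

\begin{lem}\label{futaki}
Let $\omega'$ and $\omega'_\phi=\omega'+dd^c\phi$ be $T$-invariant Poincar\'e type metrics, with $\phi$ invariant and $d\phi$ bounded to all orders. Let $h,h'$ be $\omega'$-potentials of elements of $\ft$. Then
\[
\int\big(S(\omega'_\phi)-h_\phi\big)\,h'_\phi\,(\omega'_\phi)^n
\]
is independent of $\phi$.
\end{lem}

\begin{proof}
Differentiate along the segment from $0$ to $\phi$. By \eqref{variation} the derivative is a multiple of $\int -h'L\phi+\dv\big((S-h)h'\nabla\phi\big)$, computed in the current metric. This vanishes on integrating by parts, since $\cD h'=0$.
\end{proof}

In particular, if $h$ is the $L^2$-projection of $S(\omega')$ to the potentials of elements of $\ft$, then $\xi_h$ depends only on the class. It is the \emph{extremal vector field relative to $T$}.

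\section{The Lichnerowicz operator at the divisor}\label{fredholm}

This section proves the only fact about $L$ near $D$ that we need.

\begin{thm}\label{iso}
For all small $\delta>0$, the operator $L+W:\cE\to\cF$ is an isomorphism and $W:\cE\to\cF$ is compact. Hence $L:\cE\to\cF$ is Fredholm of index zero. The same holds, with the same $\delta$, on a blow-up of $M$ at fixed points of $T$, for any invariant K\"ahler metric equal to $\omega$ near $D$.
\end{thm}

\subsection{The model operator}

Consider the product metric $b\,\omega_{\mathbb H}+\omega_D$, and functions depending only on $s=\log\re\zeta$ and $y\in D$. On such functions the Laplacian of the first factor is $-Q$, where $Q=b^{-1}(\partial_s-\partial_s^2)$. The Ricci curvature of that factor is $-1/b$, so \eqref{lich} becomes
\[
L_0=Q^2+2Q(b^{-1}-\Delta_D)+L_D .
\]

\begin{lem}\label{cylinder}
There is $\delta_0\in(0,1)$ with the following property. Let $u\in C^4(\R\times D)$ vanish for $s\leq0$ and be $O(e^{3s/4})$ together with four derivatives. Suppose that $|L_0u|\leq Ce^{\eta s}$, where $-\delta_0<\eta\leq\frac34$ and $\eta\neq0$. Then
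\[
\|u(s,\cdot)-v\|_{L^2(D)}=O(e^{\eta s})
\]
for some $v\in\ker L_D$, with $v=0$ if $\eta>0$.
\end{lem}

\begin{proof}
We may assume that $D$ is connected. The Laplace transform in $s$ turns $L_0$ into
\[
P(\tau)=\nu^2+2\nu(b^{-1}-\Delta_D)+L_D,\qquad \nu=\tau(1-\tau)/b,
\]
a holomorphic family of Fredholm operators $H^4(D)\to L^2(D)$ of index zero. If $\re\nu\geq0$ and $\nu\neq0$, then, as $-\Delta_D$ and $L_D$ are non-negative,
\[
\re\langle\nu^{-1}P(\tau)v,v\rangle\geq2b^{-1}\|v\|^2 .
\]
For such $\tau$ the operator $P(\tau)$ is therefore invertible, and
\begin{equation}\label{resolvent}
\|P(\tau)^{-1}\|_{L^2\to L^2}\leq\frac{b^2}{2|\tau(1-\tau)|}.
\end{equation}
Now $b\re\nu=\re\tau\,(1-\re\tau)+(\im\tau)^2$. So \eqref{resolvent} holds when $0\leq\re\tau<1$ and $\tau\neq0$, and also when $|\re\tau|\leq1$ and $|\im\tau|\geq2$. By the analytic Fredholm theorem $P^{-1}$ is meromorphic. Hence for some $\delta_0$ its only pole with $-\delta_0<\re\tau<1$ is $\tau=0$. This pole is simple by \eqref{resolvent}, so its residue $\mathcal R$ satisfies $L_D\mathcal R=P(0)\mathcal R=0$.

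For $c\in(-\delta_0,1)\setminus\{0\}$ put
\[
\cG_c(s)=\frac1{2\pi i}\int_{\re\tau=c}e^{\tau s}P(\tau)^{-1}\,d\tau .
\]
By \eqref{resolvent} the integral converges absolutely, and $\|\cG_c(s)\|\leq C_ce^{cs}$ for all $s\in\R$. By Cauchy's theorem $\cG_c$ is locally constant in $c$ and jumps by $\mathcal R$ at $c=0$. Taking $c$ on either side of $\eta$ shows that $\int_\R e^{-\eta s}\|\cG_\eta(s)\|\,ds<\infty$, and so $\cG_\eta*L_0u=O(e^{\eta s})$ in $L^2(D)$. Finally, Laplace inversion gives
\[
u=\cG_{7/8}*L_0u=\cG_\eta*L_0u+v,
\]
where $v=0$ if $\eta>0$, and $v=\mathcal R\int_\R L_0u\,ds$ if $\eta<0$.
\end{proof}

\subsection{Proof of Theorem \ref{iso}}

Take $\delta<\delta_0$ with $2\delta\leq\min(\kappa,\frac19)$. For $v\in\ker L_D$ we have $L_0v=0$, so $L\tilde v\in C^{0,\alpha}_{-\kappa}$ by \eqref{asymp} and \eqref{pullbacks}. Thus $L:\cE\to\cF$ is bounded. The operator $W$ is compact because it factors through $C^{4,\alpha}_{-1/2}$. Also $L+W$ is injective, because
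\begin{equation}\label{energy}
\int u\,(L+W)u=\int2|\cD u|^2+Wu^2 .
\end{equation}

It remains to prove surjectivity. Let $f\in\cF$, so that $\int f^2/W<\infty$. Apply the Riesz theorem in the completion of $C_c^\infty$ for the quadratic form on the right of \eqref{energy}. We obtain a weak solution of $(L+W)u=f$ with $\int Wu^2<\infty$. It lies in $C^{4,\alpha}_{\rm loc}$, and after averaging it is $T$-invariant. As $\Psi_s$ is at most $Ce^s$-to-one,
\[
\|\Psi_s^*u\|_{L^2}^2\leq Ce^{s}e^{s/2}\int Wu^2 .
\]
So $u\in C^{4,\alpha}_{3/4}$ by \eqref{schauder}.

We now improve the weight. Suppose that $u\in C^{4,\alpha}_\eta$ with $\delta\leq\eta\leq\frac34$. Index the charts by $j$, take a subordinate partition of unity $\rho_j$ on $D$, and for large $s$ set
\[
\bar u(s,y)=\sum_j\rho_j(y)\,u\big(\Psi^j_s(1,y)\big).
\]
Cut $\bar u$ off so that it vanishes for $s\leq0$. In any chart, the difference
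\[
\Psi_s^*u-\bar u(s+\log\re\zeta,y)=\sum_j\rho_j(y)\Big(u\big(\Psi_s(\zeta,y)\big)-u\big(\Psi^j_s(\re\zeta,y)\big)\Big)
\]
is $O(e^{\eta s})$ in $C^{4,\alpha}$. By \eqref{collapse} it is $O(e^{(\eta-1)s})$ in $C^0$, and in particular $O(e^{-\delta s})$. By interpolation it is $O(e^{(\eta-1/9)s})$ in $C^4$. Together with \eqref{asymp} and $Lu=f-Wu$, this gives
\[
|L_0\bar u|\leq C\big(e^{-\delta s}+e^{(\eta-2\delta)s}\big).
\]

If $\eta>\delta$, put $\eta'=\max(\eta-2\delta,\delta)$. Lemma \ref{cylinder} gives $\|\Psi_s^*u\|_{L^2}=O(e^{\eta's})$, and so $u\in C^{4,\alpha}_{\eta'}$ by \eqref{schauder}. After finitely many steps we reach $\eta=\delta$. Then $L_0\bar u=O(e^{-\delta s})$, and the lemma gives $v\in\ker L_D$ with $\|\Psi_s^*(u-\tilde v)\|_{L^2}=O(e^{-\delta s})$. By \eqref{schauder} again, $u-\tilde v\in C^{4,\alpha}_{-\delta}$. Being the limit of $u$ at $D$, the function $v$ is real and invariant. So $u\in\cE$.

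The choice of $\delta$ involved only the metric near $D$, and the same proof applies on a blow-up. \qed

\section{Linear theory on the blow-up}\label{blowup}

We will need to move the points. Let $q=(q_1,\dots,q_k)$ range over the $k$-tuples of fixed points of $T$ in a small compact neighbourhood of $p=(p_1,\dots,p_k)$, and let $M_q=\Bl_qX\setminus D$. From now on $\eps$ is small, and all constants are independent of $\eps$ and $q$.

\subsection{The approximate solution}

Choose holomorphic coordinates at $p_i$ in which $T$ acts by unitary matrices. Translate them to $q_i$ and apply the square root of the Hermitian matrix of $\omega$ at $q_i$. This gives coordinates $z$ centred at $q_i$, depending smoothly on $q$, in which $T$ is still unitary and
\[
\omega=\omega_e+\theta,\qquad\theta(0)=0,
\]
where $\omega_e$ is the Euclidean form. After rescaling $\omega$, which only reparametrises $\eps$, we may assume that the balls $\{|z|<4\}$ are defined and disjoint. We take the extensions $\tilde v$ to be supported away from them.

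The Burns--Simanca metric \cite{LeB,Sim} (see also \cite[\S3.3]{Sz12}) is a $U(n)$-invariant scalar-flat K\"ahler metric on $\Bl_0\C^n$. We scale it so that lines in the exceptional divisor have area $1$. In the coordinate $x\in\C^n\setminus\{0\}$ it has the form
\[
\omega_{BS}=\omega_e+dd^c(\Gamma+\psi),\qquad \nabla^j\psi=O(|x|^{3-2n-j})\ \text{ as }x\to\infty,
\]
where $\Gamma$ is a non-zero multiple of $\log|x|$ if $n=2$, and of $|x|^{4-2n}$ if $n>2$. Thus $\Delta_e^2\Gamma$ is a constant $c_n\neq0$ times the Dirac mass.

Let $\gamma$ be a fixed radial cut-off function in each ball, equal to $1$ for $|z|\leq\frac12$ and to $0$ for $|z|\geq1$. With $\eps_i=\eps\sqrt{a_i}$, define
\[
\omega_\eps=\omega+dd^c\psi_\eps,\qquad
\psi_\eps=\gamma\cdot\big(\eps_i^{2n-2}\Gamma(z)+\eps_i^2\psi(z/\eps_i)\big)\ \text{ near }q_i,
\]
and $\psi_\eps=0$ elsewhere. For $h\in\tb$, put $\hat h=h_{\psi_\eps}$.

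Around each point, let $A_r=\{r/2<|z|<2r\}$ for $\eps<r\leq1$, and let $A_\eps$ be the preimage of $\{|z|<2\eps\}$ in $M_q$. Norms on $A_r$ are taken in the metric $r^{-2}\omega_\eps$.

\begin{lem}\label{approx}
The form $\omega_\eps$ extends to a Poincar\'e type metric of class $\Omega_\eps$ on $M_q$, and the regions $A_r$ have uniformly bounded geometry. For $h\in\tb$, the function $\hat h$ extends to an $\omega_\eps$-potential for $\xi_h$, and $\hat h\to h$ uniformly as $\eps\to0$. The error
\[
R_\eps=S(\omega_\eps)-\hat\ell
\]
vanishes outside the unit balls, and $\|R_\eps\|_{C^j(A_r)}\leq C_j\,\eps^{2n-2}r^{1-2n}$ for every $j$.
\end{lem}

\begin{proof}
Where $\gamma=1$ we have $\omega_\eps=\eps_i^2\omega_{BS}+\theta$, with $x=z/\eps_i$. On $A_r$ the form $\theta$ has size $O(r)$ relative to $\eps_i^2\omega_{BS}$. For $r>\eps$, the form $\theta'=dd^c\psi_\eps$ has size $O((\eps/r)^{2n-2})$ relative to $\omega$. Both bounds hold with all derivatives at scale $r$. For each $r$ one of the two is small, which gives positivity and bounded geometry. The closed form $\omega_\eps-\pi^*\omega$ is supported in the blown-up balls and has integral $\eps_i^2$ over a line in $E_i$, which identifies the class.

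Where $\gamma=1$, the difference $\hat h-h$ is $\eps_i^2$ times a fixed function of $x$ with differential $-\iota_{\xi_h}(\omega_{BS}-\omega_e)$, so it extends smoothly. On every $A_r$ it is $O(\eps^{2n-2}r^{4-2n})$.

It remains to estimate $S(\omega_\eps)-S(\omega)$. For $r\leq C\eps$ it is $O(r^{-2}\cdot r)$, because $\omega_{BS}$ is scalar-flat. For $r\geq\frac14$ it is $O(\eps^{2n-2})$. In between, $\omega_e$ and $\omega_e+\theta'$ are scalar-flat, so it equals the second difference
\[
S(\omega_e+\theta+\theta')-S(\omega_e+\theta)-S(\omega_e+\theta')+S(\omega_e)=O\big(r^{-2}\cdot r\cdot(\eps/r)^{2n-2}\big).\qedhere
\]
\end{proof}

\subsection{Doubly weighted spaces}

Set
\[
\beta=\tfrac92-2n .
\]
Let $\cE_\eps$ and $\cF_\eps$ be the spaces $\cE$ and $\cF$ of $M_q$, with the norms
\begin{align*}
\|u\|_{\cE_\eps}&=\|(1-\gamma)u\|_{\cE}+\sup r^{-\beta}\|du\|_{C^{3,\alpha}(A_r)},\\
\|f\|_{\cF_\eps}&=\|(1-\gamma)f\|_{\cF}+\sup r^{4-\beta}\|f\|_{C^{0,\alpha}(A_r)}.
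\end{align*}
The first terms are computed on $M$, and the suprema run over all the regions $A_r$. For fixed $\eps$ these norms are equivalent to the earlier ones. As $4-\beta=2n-\frac12$, Lemma \ref{approx} gives
\begin{equation}\label{error}
\|R_\eps\|_{\cF_\eps}+\|R_\eps\|_{L^1}\leq C\eps^{2n-2}.
\end{equation}

Fix a non-zero invariant function $\chi\in C^\infty_c(M)$ with $\chi\geq0$, supported outside the balls. A Killing potential which vanishes on an open set is zero, so $\int\chi h^2$ is a positive definite form on $\hb$. Choose a basis $h_j$ of $\hb$ and put
\[
\Pi u=\chi\sum_j\Big(\int\chi h_ju\Big)h_j .
\]
Let $L_\eps$ be the Lichnerowicz operator of $\omega_\eps$.

\begin{prop}\label{uniform}
The operator $L_\eps+\Pi:\cE_\eps\to\cF_\eps$ is invertible, and its inverse is bounded independently of $\eps$ and $q$.
\end{prop}

The proof uses a Liouville theorem.

\begin{lem}\label{liouville}
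Let $U$ be a real function on $(\C^n\setminus\{0\},\omega_e)$ or on $(\Bl_0\C^n,\omega_{BS})$, with $LU=0$ and $|dU|\leq C|x|^{\beta-1}$. Then $U$ is constant.
\end{lem}

\begin{proof}
In the flat case the first derivatives of $U$ are biharmonic. Their coefficients along spherical harmonics are thus combinations of functions $|x|^d$ and $|x|^d\log|x|$ with $d\in\mathbb Z$. As $\beta\notin\mathbb Z$, no non-zero such combination is $O(|x|^{\beta-1})$ at both $0$ and $\infty$.

On $\Bl_0\C^n$, we first claim that $dU=O(|x|^{1-n})$ at infinity. For $n\geq3$ this holds because $\beta-1\leq1-n$. For $n=2$, cut $U$ off near the exceptional divisor to get a function $U'$ on $\R^4$. Schauder estimates give $\nabla^jU=O(|x|^{1/2-j})$ for $j\geq1$. Since $\omega_{BS}-\omega_e=O(|x|^{-2})$, it follows that $f=\Delta_e^2U'=O(|x|^{-11/2})$, and hence that $d\Gamma*f=O(|x|^{-1})$. The components of $c_n\,dU'-d\Gamma*f$ are biharmonic on $\R^4$ and tend to zero, so they vanish. This proves the claim.

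On $Z_r=\{r<|x|<2r\}$, for large $r$, we now have $U-c=O(r^{2-n})$ for a constant $c=c(r)$, and $\nabla^2U=O(r^{-n})$ by Schauder estimates. Multiply $LU=0$ by $U-c$ and by a cut-off function which drops from $1$ to $0$ across $Z_r$. Integration by parts gives
\[
\int_{|x|\leq r}|\cD U|^2\leq Cr^{-n}\int_{Z_r}|\cD U|\leq C\Big(\int_{Z_r}|\cD U|^2\Big)^{1/2}.
\]
The right-hand side is bounded, so $\cD U\in L^2$. It therefore tends to zero, so $\cD U=0$. Thus $\nabla U$ is a holomorphic vector field on $\C^n\setminus\{0\}$ which tends to zero at infinity. It vanishes by the theorems of Hartogs and Liouville.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
The index is zero by Theorem \ref{iso}, so it suffices to show that $\|u\|\leq C\|(L_\eps+\Pi)u\|$. If this fails, there are $\eps^{(j)}\to0$, configurations converging to some $q$, and functions $u_j$ of norm $1$ whose images tend to zero. We pass to subsequences freely.

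The $u_j$ converge in $C^4_{\rm loc}(M\setminus\{q_1,\dots,q_k\})$ to an invariant solution of $(L+\Pi)u=0$, which is bounded with four derivatives near $D$. Near $q_i$ we have $\nabla^lu=O(|z|^{\beta-l})$ for $1\leq l\leq4$. Boundary terms on a sphere of radius $r$ are then $O(r^{2n-1}r^{\beta-3})=O(r^{1/2})$. So the equation holds weakly across $q_i$, and $u$ is smooth on $M$. Pairing it with $u$ gives
\[
2\int|\cD u|^2+\sum_l\Big(\int\chi h_lu\Big)^2=0 .
\]
Hence $u\in\hb$ and $\int\chi u^2=0$, so $u=0$.

Next, on $M$,
\[
(L+W)\big((1-\gamma)u_j\big)=(1-\gamma)Lu_j-[L,\gamma]u_j+W(1-\gamma)u_j .
\]
Each term on the right tends to zero in $\cF$. For the first, use that $\Pi u_j\to0$, and that on the support of $1-\gamma$ the form $\omega_\eps-\omega$ is compactly supported and tends to zero smoothly. The second is of third order and compactly supported. For the third, use that $W$ is compact. By Theorem \ref{iso}, $(1-\gamma)u_j\to0$ in $\cE$.

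The second term in the norm of $u_j$ therefore tends to $1$. Apply the Schauder estimates to $u_j$ minus a constant, on slight enlargements of the $A_r$. They give $c>0$ and regions $A_{r_j}$ with
\[
r_j^{-\beta}\|du_j\|_{C^0(A_{r_j})}\geq c,
\]
and $r_j\to0$ because $u=0$. Multiply the metrics by $r_j^{-2}$. They converge to $\C^n\setminus\{0\}$ if $r_j/\eps^{(j)}\to\infty$, and to a multiple of the Burns--Simanca metric if this ratio is bounded. After subtracting constants, the functions $r_j^{-\beta}u_j$ converge in $C^4_{\rm loc}$ to a non-constant $U$ with $LU=0$ and $|dU|\leq C|x|^{\beta-1}$. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{Solving the non-linear equation}\label{nonlinear}

In this section $\eps$ satisfies \eqref{vfcond}, and we only use the configurations
\[
q(f)=\exp(\nabla f)\cdot p,\qquad f\in\mathcal B,
\]
where $\mathcal B$ is a small fixed closed ball about $0$ in $\tp$. By Lemma \ref{basic}, $\exp(\nabla f)$ lies in $G$ and commutes with $T$. It thus identifies $\Bl_pX$ with $\Bl_{q}X$, preserving $D$, $T$ and $\Omega_\eps$. So $\fX_\eps$ does not depend on $q$, and it is enough to find an extremal metric on one of the $M_q$.

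Let $m_\eps\in\tb$ be such that $\hat m_\eps$ is the $L^2(\omega_\eps)$-projection of $R_\eps$ to $\{\hat h:h\in\tb\}$. By definition $\fX_\eps=\fX+\xi_{m_\eps}$. By Lemma \ref{basic}(3), condition \eqref{vfcond} says exactly that $m_\eps$ lies in
\[
\tb_0=\{m\in\tb:\ \xi_m|_D=0\}.
\]
The $L^2(\omega_\eps)$-products of the functions $\hat h$ converge to the $L^2(\omega)$-products of the $h$. So \eqref{error} gives
\begin{equation}\label{msize}
|m_\eps|\leq C\eps^{2n-2}.
\end{equation}

\subsection{The ansatz at the divisor}

For $v\in N$, let $g_\tau$ be the flow of $\nabla v$ on $(D,\omega_D)$. It is holomorphic and commutes with $T$. Put
\[
\Phi(v)=\int_0^1g_\tau^*v\,d\tau=v+O(|v|^2).
\]
We have $\mathcal L_{\nabla v}\omega_D=dd^cv$ and $\mathcal L_{\nabla v}\ell_D=d^cv(\fX|_D)$. Integrating in $\tau$ gives
\begin{equation}\label{flow}
g_1^*\omega_D=\omega_D+dd^c\Phi(v),\qquad g_1^*\ell_D=\ell_D+d^c\Phi(v)(\fX|_D).
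\end{equation}
For small $m\in\tb_0$ the function $m_D$ is small and locally constant, so we can define a locally constant function $\lambda=\lambda(m)$ on $D$ by
\begin{equation}\label{lambda}
\frac2b-\frac2{b-\lambda}=m_D .
\end{equation}
For $u=w+\tilde v\in\cE_\eps$ and $m\in\tb_0$, we now set
\[
\phi=w+\widetilde{\Phi(v)}+\tilde\lambda\,t,\qquad
F(u,m)=S(\omega_\eps+dd^c\phi)-(\hat\ell+\hat m)_\phi .
\]
A zero of $F$ gives an extremal metric, and $F(0,0)=R_\eps$.

\begin{lem}\label{estimates}
There is $c>0$ such that $F$ is a smooth map from the set $\|u\|_{\cE_\eps}+|m|<c\,\eps^{2-\beta}$ to $\cF_\eps$. On this set $\|D^2F\|\leq C\eps^{\beta-2}$. Moreover
\[
\|\partial_mF(0,0)\|\leq C,\qquad\|\partial_uF(0,0)+L_\eps\|\leq C\eps .
\]
\end{lem}

\begin{proof}
On compact sets away from the points the bounds are clear.

Near $D$, the function $\Psi_s^*F\in C^{0,\alpha}(B\times V)$ depends smoothly on $(\Psi_s^*w,v,m)$, and its derivatives of each order are bounded independently of $s$. Suppose first that $w=0$. By \eqref{asymp}, \eqref{pullbacks} and \eqref{flow}, the metric is $(b-\lambda)\omega_{\mathbb H}+g_1^*\omega_D+O(e^{-\kappa s})$. By Lemma \ref{basic}(3) and \eqref{lambda}, this product has scalar curvature
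\[
-\frac2{b-\lambda}+g_1^*\ell_D+\frac2b=g_1^*\ell_D+m_D .
\]
Since $\xi_m|_D=0$, Lemma \ref{basic}(2) and \eqref{flow} show that $(\hat\ell+\hat m)_\phi$ is also $g_1^*\ell_D+m_D+O(e^{-\kappa s})$. These expansions may be differentiated in $(v,m)$. So at $w=0$, the function $\Psi_s^*F$ and its derivatives in $(v,m)$ are $O(e^{-\kappa s})$. For general $w$ they are $O(e^{-\delta s})$, by the mean value theorem. Any derivative involving a direction $\dot w$ gains the factor $e^{-\delta s}$ from $\dot w$. Hence, near $D$, the map $F$ takes values in $\cF$ and has bounded derivatives of each order.

On $A_r$ we have $\phi=u$, and
\[
F=r^{-2}S(r^{-2}\omega_\eps+r^{-2}dd^cu)-\hat\ell-\hat m-d^cu(\fX+\xi_m).
\]
Here $\|r^{-2}dd^cu\|_{C^{2,\alpha}(A_r)}\leq Cr^{\beta-2}\|u\|\leq Cc$, because $\beta<2$. So for small $c$ the second derivative of the first term is $O(r^{-2}r^{2\beta-4})$, which is $O(\eps^{\beta-2}r^{\beta-4})$. The fields in $\ft$ are linear in $z$, hence uniformly bounded on the $A_r$, and so the second derivative of the last term is $O(r^\beta)$. Also $\partial_mF(0,0)m=-\hat m=O(|m|)$ there.

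Finally, \eqref{variation} gives $\partial_uF(0,0)u+L_\eps u=\langle dR_\eps,du\rangle$. By Lemma \ref{approx} this vanishes outside the balls, and on $A_r$ it is $O(\eps^{2n-2}r^{3-2n}r^{\beta-4})\|u\|$, which is $O(\eps\,r^{\beta-4})\|u\|$.
\end{proof}

\subsection{The contraction}

\begin{prop}\label{solve}
For each $q=q(f)$ there are $u\in\cE_\eps$ and $h\in\hb$ with
\begin{equation}\label{eqn}
F(u,m_\eps)=\chi h,\qquad\|u\|_{\cE_\eps}+|h|\leq C\eps^{2n-2},
\end{equation}
and $h$ depends continuously on $f$. The corresponding $\phi$ is smooth, $d\phi$ is bounded to all orders, and $\omega_\eps+dd^c\phi$ is a Poincar\'e type metric of class $\Omega_\eps$.
\end{prop}

\begin{proof}
Consider
\[
\cN(u)=(L_\eps+\Pi)^{-1}\big(F(u,m_\eps)+L_\eps u\big).
\]
Note that $\eps^{2n-2}=\eps^{1/2}\eps^{2-\beta}$. By Proposition \ref{uniform}, Lemma \ref{estimates}, \eqref{error} and \eqref{msize},
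\[
\|\cN(0)\|\leq C\eps^{2n-2},\qquad\|D\cN(u)\|\leq C\big(\eps^{\beta-2}\|u\|+\eps^{1/2}\big).
\]
So for a small fixed $c'>0$, the map $\cN$ is a $\frac12$-contraction of the ball of radius $c'\eps^{2-\beta}$. Its fixed point satisfies $\|u\|\leq2\|\cN(0)\|$ and $F(u,m_\eps)=\Pi u$, which gives \eqref{eqn}.

For continuity, identify $M_q$ with $M_p$ by lifting an equivariant diffeomorphism, smooth in $q$, which is the translation from $p_i$ to $q_i$ near $p_i$ and the identity outside the balls. The norms for different $q$ are then uniformly equivalent. For fixed $\eps$, the complex structure, $\omega_\eps$ and $m_\eps$ depend continuously on $q$, and hence so does $\cN$. The fixed point $u_q$ lies well inside the ball above, so $\|u_{q'}-u_q\|\leq2\|\cN_{q'}(u_q)-\cN_q(u_q)\|$, which tends to zero as $q'\to q$.

In a chart, let $g$ be the Hermitian matrix of $\omega_\eps+dd^c\phi$. Equation \eqref{eqn} expresses $\Delta_g\log\det g$ in terms of $d\phi$ and smooth data. If $\phi\in C^{j,\alpha}$ with $j\geq4$, Schauder estimates give $\log\det g\in C^{j,\alpha}$, and then $\phi\in C^{j+2,\alpha}$. Applied to $\Psi_s^*\phi-\lambda s$, these estimates are uniform in $s$. Finally $\phi=O(t)$, and $|dd^c\phi|_{\omega_\eps}\leq C\eps^{1/2}$.
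\end{proof}

\subsection{Removing the obstruction}

\begin{lem}\label{flux}
For each $f'\in\tp$, the function $h$ of Proposition \ref{solve} satisfies
\[
\eps^{2-2n}\int\chi hf'=c_n\sum_ia_i^{n-1}f'(q_i)+o(1)
\]
as $\eps\to0$, uniformly in $q$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any sequence of pairs $(\eps,q)$ with $\eps\to0$. By \eqref{msize} and \eqref{eqn}, we may assume that the configurations converge to some $q$, that $\eps^{2-2n}(m_\eps,h)\to(m_0,h_0)$, and that
\[
\eps^{2-2n}(\psi_\eps+\phi)\to\Theta\qquad\text{in }C^4_{\rm loc}(M\setminus\{q_1,\dots,q_k\}).
\]
The derivatives of $\Theta$ of orders $1\leq j\leq4$ are bounded near $D$, and near $q_i$ they satisfy
\begin{equation}\label{pole}
\nabla^j(\Theta-a_i^{n-1}\Gamma)=O(|z|^{\beta-j}).
\end{equation}
Away from the points, \eqref{eqn} reads
\[
S\big(\omega+dd^c(\psi_\eps+\phi)\big)-(\ell+m_\eps)_{\psi_\eps+\phi}=\chi h .
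\]
Divide by $\eps^{2n-2}$ and pass to the limit. By \eqref{variation}, $-L\Theta=m_0+\chi h_0$.

As $\cD f'=0$, the function $f'L\Theta$ is the divergence of
\[
Y=2f'\dv\cD\Theta-2\,\cD\Theta(\nabla f',\cdot).
\]
By \eqref{lich} and \eqref{pole}, near $q_i$ we have $Y=a_i^{n-1}f'(q_i)\,d\Delta_e\Gamma+O(|z|^{3/2-2n})$. So the flux of $Y$ out of a small ball about $q_i$ tends to $c_na_i^{n-1}f'(q_i)$. There is no flux at $D$, and therefore
\[
\int(m_0+\chi h_0)f'=c_n\sum_ia_i^{n-1}f'(q_i).
\]
The term $m_0\in\tb$ is orthogonal to $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in\mathcal B$, let $\mathcal V(f)$ be the $L^2$-projection of $c_n^{-1}\eps^{2-2n}\chi h$ to $\tp$, where $h$ is given by Proposition \ref{solve} at $q(f)$. The map $\mathcal V$ is continuous, and by Lemma \ref{flux},
\[
\langle\mathcal V(f),f\rangle=\sum_ia_i^{n-1}f\big(\exp(\nabla f)\,p_i\big)+o(1)
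\]
uniformly on $\mathcal B$. A function increases along its gradient flow, so by \eqref{points} the sum is positive for $f\neq0$. Hence for small $\eps$ the field $\mathcal V$ points outwards along $\partial\mathcal B$, and by Brouwer's theorem it has a zero. (If $\tp=0$, take $f=0$.)

At this zero, write $h=h'+h''$ with $h'\in\tb$ and $h''\in\tp$, so that $\int\chi hh''=0$. By \eqref{eqn}, Lemma \ref{futaki} and the definition of $m_\eps$,
\[
\int\chi h\,(\widehat{h'})_\phi\,(\omega_\eps+dd^c\phi)^n=\int(R_\eps-\hat m_\eps)\,\widehat{h'}\,\omega_\eps^n=0 .
\]
On the support of $\chi$ we have $\omega_\eps=\omega$, $\widehat{h'}=h'$ and $\|\phi\|_{C^2}\leq C\eps^{2n-2}$. It follows that
\[
\int\chi h^2=\int\chi hh'\leq C\eps^{2n-2}|h|^2 .
\]
The left-hand side is a positive definite form on $\hb$, so $h=0$ when $\eps$ is small. Thus $F(u,m_\eps)=0$, and $\omega_\eps+dd^c\phi$ is an extremal Poincar\'e type metric of class $\Omega_\eps$ on $M_q\cong\Bl_pX\setminus D$.
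\end{proof}

\section{Examples}\label{examples}

By Lemma \ref{basic}(3), condition \eqref{vfcond} says that $\fX_\eps-\fX$ vanishes on $D$. In this form it is easy to check for the two basic examples of \cite{Sek}.

Suppose first that $G$ is trivial. Then $\fh=0$ and all the hypotheses hold, for any points and any weights. This covers the K\"ahler--Einstein metrics of \cite{Kob,TY}, for which $K_X+D$ is ample and $G$ is trivial \cite{AuvSpace}.

Next take the $U(n)$-invariant extremal metric on $\mathbb P^n\setminus\mathbb P^{n-1}$ of \cite{Abr,Bry}, let $T$ be the diagonal torus, and blow up the origin. Here $\fh=\ft$, so the hypotheses on the point hold. The fields $\fX_\eps$ and $\fX$ are invariant under permutations of the coordinates. They therefore generate scalar rotations, which fix $D$ pointwise, and Theorem \ref{main} applies.

\end{document}
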